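# Coherent work extraction from an accelerated battery at arbitrary coupling: the exact range and a coupling-independent Unruh thermometer

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Born-Markov approximation, an Unruh-DeWitt battery with acceleration $a$ and driving strength $\Omega$ retains the steady coherent ergotropy $\frac12\tanh(\pi\Omega/a)$. We determine what replaces this value at arbitrary coupling to any reflection-symmetric field, free or interacting. An exact formula expresses the equilibrium Bloch vector through a single probability measure. It follows that the possible equilibrium states fill a lens bounded by two explicit curves. This gives the optimal lower and upper bounds on the coherent ergotropy, and a massless free field approaches both. The Born-Markov value is never reached at nonzero coupling unless the drive commutes with the interaction. Nevertheless, the ergotropy and the direction of the Bloch vector confine the Unruh temperature to an explicit interval, with no knowledge of the coupling or of the response spectrum.

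## I. Introduction

To an observer with constant acceleration $a$, the Minkowski vacuum is a Kubo-Martin-Schwinger (KMS) state at the temperature $T_U=a/2\pi$ [1,2]. The response of an Unruh-DeWitt (UDW) detector also depends on the field and on the dimension [3], so a useful probe should separate the temperature from such details. One candidate is the ergotropy [4] of a driven detector, and in particular its coherent part [5]. Zhang, Ren, Wu and Hao [6] found the steady value

$$
\xi_r^{(s)}=\frac12\tanh\frac{\pi\Omega}{a},\tag{1}
$$

independent of the coupling and of the phase $\varphi$ of the drive. Related studies treat reflecting boundaries [7], (anti-)de Sitter spacetimes [8] and circular motion [9]. All of them use a weak-coupling master equation.

Beyond that approximation, the relevant state is the KMS state of the coupled system [10]. Its restriction to the battery is the mean force Gibbs state, whose weak and ultrastrong limits are known [11]. The closest result at intermediate coupling is due to Roy, Ala-Nissila and McCaul [12]. For a harmonic bath they express this state as a convergent sum over spin histories, and they show that it is never purer than the bare Gibbs state. For free fields, their purity bound already makes Eq. (1) an upper bound on the ergotropy.

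In this paper we determine the whole set of equilibrium states, without assuming a harmonic bath. The disc allowed by the purity bound is replaced by a lens that touches its rim at one point, and the lens cannot be made smaller. To our knowledge, this characterization, the resulting optimal lower bound on the ergotropy, and the two-sided temperature bound are new.

The method is to reverse one component of the drive and study the work that this requires. The work distribution obeys the Crooks-Tasaki relation [13], and its first four moments contain no field operator. We combine these facts with a continued fraction of Mori's type [14]. The underlying extremal problem is of Markov-Krein type [15], although we solve it directly. When the drive becomes perpendicular to the coupling axis, one edge of the lens reduces to the Falk-Bruch inequality [16]. The states on that edge are the familiar polaron-dressed ones [17].

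Section II defines the model and gives the exact formula. Section III derives the lens and the bounds on ergotropy and temperature, and Sec. IV discusses their scope. The appendices contain the two longer derivations.

## II. The accelerated UDW battery at arbitrary coupling

The battery has the Hamiltonian $H_0=\omega_0\sigma^+\sigma^-$ and follows the worldline $z(\tau)=(a^{-1}\sinh a\tau,\,a^{-1}\cosh a\tau,\,0,\,0)$. During charging we take

$$
H=H_b+H_f+\sigma_1\otimes B,\qquad H_b=\frac\Omega2(\sigma_1\cos\varphi+\sigma_2\sin\varphi).\tag{2}
$$

Here $H_f$ generates the boosts along the worldline and $B$ is a field observable. The choice $B=\lambda\Phi(z(0))$ gives the model of Ref. [6]. Equation (2) is exact for the static charger $H_b-H_0$ of Ref. [9]. In the frame of a resonant drive, it describes a coupling axis that rotates with the drive.

For a reduced state with Bloch vector $\mathbf r$, the total, incoherent and coherent ergotropies in units of $\omega_0$ are [5,6]

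$$
\xi=\tfrac12(|\mathbf r|+r_3),\qquad \xi_i=\max\{r_3,0\},\qquad \xi_r=\xi-\xi_i.\tag{3}
$$

As in Ref. [6], the cost of switching off the interaction is not counted.

We need only two properties of the coupled but undriven system $H_f+\sigma_1\otimes B$. Let $\mathcal R$ be the von Neumann algebra of the environment and $\mathcal M=M_2(\mathbb C)\otimes\mathcal R$. Let $\alpha^0_\tau$ be the undriven dynamics on $\mathcal M$, and $\langle\cdot\rangle_0$ a faithful normal KMS state for it at $\beta=2\pi/a$. We call the environment *admissible* if:

* **(H1)** $\alpha_\tau^0(\sigma_1)=\sigma_1$ for all $\tau$.
* **(H2)** Some automorphism $\theta$ of $\mathcal M$ preserves $\langle\cdot\rangle_0$ and satisfies $\theta(\sigma_1)=-\sigma_1$ and $\theta(\sigma_2)=\sigma_2$.

We call the battery *coupled* if $\alpha^0_\tau(\sigma_3)\ne\sigma_3$ for some $\tau$. For Eq. (2), this means $B\neq0$.

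These conditions cover any field theory with the Bisognano-Wichmann property [2] and an unbroken symmetry $\Phi\to-\Phi$. One takes for $\mathcal R$ the algebra of the Rindler wedge and for $B$ any bounded self-adjoint odd element. Perturbation theory of KMS states [18] supplies $\langle\cdot\rangle_0$, and $\theta$ is conjugation by $\sigma_2$ combined with $\Phi\to-\Phi$. For free fields the same construction applies to the usual unbounded, regularized monopole, for every $\lambda$ [10,19].

The drive is a bounded perturbation, so it defines a KMS state $\langle\cdot\rangle$ of the full system [18]. This is the steady state studied below. For a smeared detector in a free field, it is proved to be the late-time limit for all sufficiently small $\lambda\neq0$, under a golden rule condition [10].

We write

$$
h=\frac{\pi\Omega}{a},\quad x=h\cos\varphi,\quad y=h\sin\varphi,\quad u=-\langle\sigma_1\rangle,\quad v=-\langle\sigma_2\rangle,\quad r=\sqrt{u^2+v^2},\tag{4}
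$$

so that $\beta H_b=x\sigma_1+y\sigma_2$. We take $0<\varphi<\pi/2$. The other quadrants follow by applying $\theta$ and conjugation by $\sigma_1$, both of which preserve the undriven system.

**Result 1.** *For every admissible environment, $\langle\sigma_3\rangle=0$, so that $\xi_i=0$ and $\xi=\xi_r=r/2$. Moreover, with $c_n=\pi^2(n+\frac12)^2$,*

$$
u=\sum_{n=0}^\infty\frac{2x}{c_n+x^2+y^2q_n},\qquad v=\sum_{n=0}^\infty\frac{2y\,q_n}{c_n+x^2+y^2q_n},\tag{5}
$$

*where*

$$
q_n=q(c_n),\qquad q(c)=\int\frac{c}{c+s^2}\,d\nu(s)\tag{6}
$$

*for some probability measure $\nu$ on $\mathbb R$. If the battery is coupled, then $0<q_n<1$ for all $n$.*

The proof is given in Appendix A. The measure $\nu$ depends on the environment and on the drive, but we shall not need to compute it. We use only that

$$
q(c)\quad\text{and}\quad \Sigma(c)=\frac{c}{q(c)}-c\quad\text{are both nondecreasing for } c>0.\tag{7}
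$$

The first statement is clear from Eq. (6). For the second, the Cauchy-Schwarz inequality gives

$$
\Sigma'(c)=\frac{\int(c+s^2)^{-2}d\nu}{\left[\int(c+s^2)^{-1}d\nu\right]^2}-1\ge0 .
$$

## III. The range of the coherent ergotropy in the Unruh reservoir

Equation (5) can be summed in the two borderline cases of Eq. (7). Suppose first that $q_n$ equals a constant $q\in[0,1]$. The expansion $\tanh w/w=\sum_n2/(c_n+w^2)$ gives the curve

$$
\mathcal C_-:\qquad (u,v)=(x,\,qy)\,\frac{\tanh E}{E},\qquad E=\sqrt{x^2+qy^2}.\tag{8}
$$

Suppose next that $\Sigma$ equals a constant $b^2\in[0,\infty]$, so that $q_n=c_n/(c_n+b^2)$. This gives

$$
\mathcal C_+:\qquad (u,v)=(\partial_x,\partial_y)\ln(\cosh R_++\cosh R_-),\qquad R_\pm=\sqrt{(x\pm b)^2+y^2},\tag{9}
$$

where $b=\infty$ is understood as a limit. To check Eq. (9), set $w_\pm=(R_+\pm R_-)/2$. Then $w_+^2+w_-^2=x^2+y^2+b^2$ and $w_+w_-=xb$. The product $\cosh w=\prod_n(1+w^2/c_n)$ now yields

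$$
\cosh R_++\cosh R_-=2\cosh w_+\cosh w_-=2\cosh b\,\prod_n\frac{c_n+x^2+y^2q_n}{c_n},
$$

and the logarithmic derivatives of this expression are the sums in Eq. (5).

Both curves join the projected state $(\tanh x,0)$ to the Gibbs state $(\cos\varphi,\sin\varphi)\tanh h$. These are the ultrastrong and weak limits of Ref. [11]. Since $v$ increases strictly with each $q_n$, the curves are graphs $u=u_\pm(v)$ over $0\le v\le v_0=\sin\varphi\tanh h$.

**Result 2.** *For fixed $a$, $\Omega$ and $\varphi$, the closure of the set of pairs $(u,v)$ produced by admissible environments is exactly the lens*

$$
0\le v\le v_0,\qquad u_-(v)\le u\le u_+(v).\tag{10}
$$

To prove the inequalities, let $d_n=q_n/(c_n+x^2+y^2q_n)$, which increases with $q_n$. Equation (5) becomes

$$
v=2y\sum_nd_n,\qquad u=\tanh x-2xy^2\sum_n\frac{d_n}{c_n+x^2}.\tag{11}
$$

Consider two sequences $q_n,\tilde q_n\in[0,1]$ that give the same $v$. Suppose that $q_n\le\tilde q_n$ for $n<N$ and $q_n\ge\tilde q_n$ for $n\ge N$. If $N=\infty$, equality of the two values of $v$ forces the sequences to coincide. Otherwise, $\sum_n(\tilde d_n-d_n)=0$ implies

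$$
u-\tilde u=2xy^2\sum_n(\tilde d_n-d_n)\left(\frac1{c_n+x^2}-\frac1{c_N+x^2}\right)\ge0,\tag{12}
$$

because the two factors in each term have the same sign.

Now take the sequence $q_n$ of an admissible environment. It lies in $(0,1]$, so $0<v\le v_0$, and each curve has a point with this value of $v$.

* Since $q_n$ is nondecreasing, it can cross the constant sequence of $\mathcal C_-$ only from below. Equation (12) gives $u\ge u_-(v)$.
* Since $q_n=c_n/(c_n+\Sigma(c_n))$ with $\Sigma$ nondecreasing, it can cross $c_n/(c_n+b^2)$ only from above. Equation (12), with the roles exchanged, gives $u\le u_+(v)$.

It remains to fill the lens. The curve $\mathcal C_+$ is produced by a static random force $\beta B=\pm b$, with both signs equally likely in the undriven state. Indeed, this admissible environment has a partition function proportional to $\cosh R_++\cosh R_-$. Appendix B shows that the massless free field approaches every point of $\mathcal C_-$.

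Finally, take the direct sum of two admissible environments, with undriven weights $\kappa$ and $1-\kappa$. It is again admissible. Its driven state mixes the two driven states with weights proportional to $\kappa Z_1$ and $(1-\kappa)Z_2$, where $Z_1,Z_2$ are the respective ratios of driven to undriven partition functions. Every mixing ratio occurs, so the attainable set is convex. Its closure therefore contains the segment from $(u_-(v),v)$ to $(u_+(v),v)$ for each $v$. This proves Result 2.

We can now replace Eq. (1) by a statement valid at every coupling.

**Result 3.** *For every coupled battery in an admissible environment,*

$$
\frac{\cos\varphi}{2}\tanh\frac{\pi\Omega}a\;\le\;\xi_{\min}\;\le\;\xi_r\;<\;\frac12\tanh\frac{\pi\Omega}{a},\tag{13}
$$

*where*

$$
\xi_{\min}=\frac12\min_{0\le q\le1}\sqrt{\frac{x^2+q^2y^2}{x^2+qy^2}}\;\tanh\sqrt{x^2+qy^2}.\tag{14}
$$

*Every value from $\xi_{\min}$ to $\frac12\tanh(\pi\Omega/a)$ is approached by a regularized UDW battery in a massless free field in four dimensions.*

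The bound $\xi_r\ge\xi_{\min}$ follows from $u\ge u_-(v)>0$, because Eq. (14) is the minimum of $r/2$ on $\mathcal C_-$. On that curve $r\ge u\ge x\tanh h/h$, which gives the first inequality. The last assertion follows from Appendix B, since $r$ is continuous along $\mathcal C_-$.

For the upper bound, define $g(s)=\operatorname{artanh}(s)/s$ for $0<s<1$. We first show that

$$
u\,g(r)\le x.\tag{15}
$$

The left side increases with $u$ at fixed $v$, so it suffices to consider $\mathcal C_+$. Let $\rho_\pm$ be the $4\times4$ Gibbs states of the battery and the static force, with parameters $(\pm x,y)$. Their partition functions are equal, so their symmetrized relative entropy is

$$
\operatorname{Tr}(\rho_+-\rho_-)(\ln\rho_+-\ln\rho_-)=4xu .
$$

The reduced states have Bloch vectors $(\mp u,-v,0)$, and for them the same quantity equals $4u^2g(r)$. Relative entropy cannot increase under a partial trace [20], which proves Eq. (15).

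For a coupled battery $q_n<1$, so Eq. (5) gives $v<u\tan\varphi$, or $r<u/\cos\varphi$. Hence $\operatorname{artanh}r=r\,g(r)<x/\cos\varphi=h$. This proves Result 3.

By continuity in the drive, Eq. (13) shows that Eq. (1) is exact at $\varphi=0$ for every coupling. For $0<\varphi<\pi/2$ it is a strict overestimate. The steady ergotropy therefore depends on both the phase and the coupling.

The largest possible loss has simple limits. As $a\to\infty$, the choice $q=0$ shows that the factor $\cos\varphi$ in Eq. (13) is optimal. For the opposite limit, write $C=\cos\varphi$ and $S=\sin\varphi$. The identity

$$
C^2+q^2S^2-\frac{2C}{1+C}\,(C^2+qS^2)=S^2\Big(q-\frac{C}{1+C}\Big)^2
$$

shows that $\xi_{\min}\to\frac12\sqrt{2C/(1+C)}$ as $a\to0$. In this limit both tips of the lens give $\frac12$, so the worst case is visible in neither the weak nor the ultrastrong limit.

The lens can also be read as a constraint on the temperature. Let $\vartheta$ be the angle between the Bloch vector and the negative coupling axis, so that $u=2\xi_r\cos\vartheta$ and $v=2\xi_r\sin\vartheta$. This angle is fixed by the rotation that extracts the maximal work. Define

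$$
p=\sqrt{u^2+uv\tan\varphi},
$$

and set $g(p)=\infty$ if $p\ge1$.

**Result 4.** *For every admissible environment,*

$$
T_-\equiv\frac{\Omega\cos\varphi}{2u\,g(p)}\;\le\;T_U\;\le\;\frac{\Omega\cos\varphi}{2u\,g(r)}\equiv T_+ .\tag{16}
$$

*The lower bound is an equality on $\mathcal C_-$. For $p<1$,*

$$
\frac{T_+}{T_-}\le\left[1+\frac{v\,(u\tan\varphi-v)}{1-p^2}\right]^{1/3}.\tag{17}
$$

Since $x=\Omega\cos\varphi/(2T_U)$, the upper bound is Eq. (15). On $\mathcal C_-$, Eq. (8) gives $p=\tanh E$ and hence $u\,g(p)=x$. The function $u\,g(p)$ increases with $u$ at fixed $v$. Thus $u\ge u_-(v)$ implies $u\,g(p)\ge x$, which is the lower bound.

To estimate the width, let $G(t)=g(\sqrt t)=\sum_{k\ge0}t^k/(2k+1)$. Then

$$
(1-t)\,G'(t)=\sum_{k\ge0}\frac{t^k}{(2k+1)(2k+3)}\le\frac{G(t)}3 .
$$

Integrating $G'/G$ from $r^2$ to $p^2$ gives $T_+/T_-\le[(1-r^2)/(1-p^2)]^{1/3}$. Since $p^2-r^2=v(u\tan\varphi-v)$, this is Eq. (17).

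The interval closes at both tips of the lens. As an example, take $\varphi=\pi/4$ and a measured value $\xi_r\le\frac14$. Then $v\le u\le\frac12$, so $p^2\le\frac12$ and $v(u-v)\le\frac1{16}$. Equation (17) gives

$$
T_+/T_-\le(9/8)^{1/3}<1.041 .
$$

The temperature is thus fixed to within $4.1\%$, whatever the coupling and the field. By contrast, inverting Eq. (1) at the tip $(\tanh x,0)$ returns $\sqrt2\,T_U$, an error of $41\%$.

The same formula covers the ordinary UDW detector in a constant charging field, with $H=H_0+\frac\Omega2\sigma_1+H_f+\sigma_1\otimes B$. A rotation about the coupling axis reduces it to the case above, now with $x=\pi\Omega/a$, $y=\pi\omega_0/a$ and $h=\sqrt{x^2+y^2}$. Here $r_3=-v$, so $\xi_i=0$ and $\xi_r=\frac12(r-v)$. This quantity increases with $u$ and decreases with $v$, so it decreases with each $q_n$. For every coupled battery,

$$
\frac12\Big(1-\frac yh\Big)\tanh h\;<\;\xi_r\;<\;\frac12\tanh\frac{\pi\Omega}{a}.\tag{18}
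$$

Both bounds are optimal, since they are the values at the two tips. With this charger, any coupling raises the coherent ergotropy above its Gibbs value.

## IV. Discussion

The equilibrium coherent ergotropy of an accelerated battery is not a function of the Unruh temperature alone. Its exact range is given by Eqs. (13) and (14), and the Born-Markov value is the upper end of that range. Small $\lambda$ does not by itself guarantee this value. Appendix B shows that a detector of size $\ell$ can approach any point of $\mathcal C_-$ at arbitrarily weak coupling, with the point selected by $\lambda^2\ln(\beta/\ell)$.

The battery nevertheless remains a witness to Unruh thermality. A Bloch vector outside the lens (10) excludes equilibrium at $a/2\pi$ for every admissible environment. By Result 2, no stronger closed condition on the Bloch vector holds for this class. Equation (16) turns the test into an explicit thermometer.

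Three limitations should be noted. First, we have not studied relaxation, so at strong coupling our results give the late-time ergotropy whenever the battery equilibrates. Second, the edge $\mathcal C_+$ was realized with a non-Gaussian environment. Linearly coupled free fields may fill only part of the lens, although they already exhaust the range of the ergotropy. Third, a resonant drive with a coupling axis that does not rotate is a nonequilibrium problem, and it lies outside Eq. (2).

## Appendix A: Derivation of Eq. (5)

Represent $\langle\cdot\rangle_0$ by a cyclic and separating vector $\Psi_0$, with modular conjugation $J$ and modular operator $e^{-\beta L_0}$. Then $L_0$ implements $\alpha^0$ and $JL_0J=-L_0$. We use the following facts for bounded self-adjoint $Q,Q'\in\mathcal M$ [18,19].

1. The vector $\Psi_Q=e^{-\beta(L_0+Q)/2}\Psi_0$ exists, is cyclic and separating, and satisfies $J\Psi_Q=\Psi_Q$. After normalization it gives the KMS state of the dynamics perturbed by $Q$.
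2. That dynamics is implemented by $L_Q=L_0+Q-JQJ$, and $L_Q\Psi_Q=0$.
3. Perturbations compose: $\Psi_{Q'}=e^{-\beta(L_Q+Q'-Q)/2}\Psi_Q$.

*Detailed balance.* By (H2), the rule $UX\Psi_0=\theta(X)\Psi_0$ defines a unitary. It commutes with the Tomita operator, and hence with $J$ and $L_0$.

Let $H_b'=\theta(H_b)$, so that $\beta H_b'=-x\sigma_1+y\sigma_2$ and $\theta(H_b')=H_b$. Since $U\Psi_{H_b}=\Psi_{H_b'}$, these two vectors have equal norms. Denote the normalized vectors by $\Psi$ and $\Psi'$, write $L=L_{H_b}$, and define

$$
K=\frac\beta2\,(L_0+H_b'-JH_bJ)=\frac\beta2L-x\sigma_1 .
$$

The antiunitary $\Theta=JU$ satisfies

$$
\Theta K\Theta^{-1}=-K,\qquad \Theta\Psi=\Psi'=e^{-K}\Psi,\tag{A1}
$$

where the last equality is fact 3. Let $P$ be the spectral measure of $K$ in $\Psi$. For real bounded $F$, Eq. (A1) gives $\langle\Psi,F(K)\Psi\rangle=\langle\Psi',F(-K)\Psi'\rangle$. In other words, $P(-dw)=e^{-2w}P(dw)$. This is the Crooks-Tasaki relation for the quench $H_b\to H_b'$, with $w$ equal to $\beta/2$ times the work. If $\bar P$ is the even part of $P$, it can be written as

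$$
dP=(1+\tanh w)\,d\bar P.\tag{A2}
$$

*Moments.* By (H1), $\sigma_1$ preserves the domain of $L_0$ and commutes with $L_0$. It also commutes with $JH_bJ$. Therefore

$$
\tfrac\beta2L\sigma_1\Psi=\tfrac\beta2[H_b,\sigma_1]\Psi=-iy\,\sigma_3\Psi .
$$

Taking the inner product with $\Psi$ and using $L\Psi=0$ gives $\langle\sigma_3\rangle=0$. We also obtain

$$
K\Psi=-x\sigma_1\Psi,\qquad K^2\Psi=x(x+iy\sigma_3)\Psi.\tag{A3}
$$

The first four moments of $P$ are $\langle\Psi,K\Psi\rangle$, $\|K\Psi\|^2$, $\langle K\Psi,K^2\Psi\rangle$ and $\|K^2\Psi\|^2$. Evaluating them with Eq. (A3) and $i\sigma_1\sigma_3=\sigma_2$, and then using Eq. (A2), we find

$$
\int w\tanh w\,d\bar P=xu,\qquad \int w^3\tanh w\,d\bar P=x^2(xu+yv),\tag{A4}
$$

$$
\int w^2\,d\bar P=x^2,\qquad\int w^4\,d\bar P=x^2(x^2+y^2).\tag{A5}
$$

*Continued fraction.* By Eq. (A5), the functions

$$
e_0=1,\qquad e_1=\frac wx,\qquad e_2=\frac{w^2-x^2}{xy}
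$$

are orthonormal in $L^2(\bar P)$. Multiplication by $w$, denoted by $\hat w$, satisfies $\hat we_0=xe_1$ and $\hat we_1=xe_0+ye_2$.

The self-adjoint operator $\hat w-y(|e_1\rangle\langle e_2|+|e_2\rangle\langle e_1|)$ leaves $\operatorname{span}\{e_0,e_1\}$ invariant. It therefore restricts to a self-adjoint operator $\hat w_2$ on the orthogonal complement. Let $\nu$ be the spectral measure of $\hat w_2$ in $e_2$. It is an even probability measure, because the reflection $w\to-w$ fixes $e_2$ and anticommutes with $\hat w_2$.

Two Schur complements give, for nonreal $\zeta$,

$$
\int\frac{d\bar P(w)}{\zeta-w}=\cfrac{1}{\zeta-\cfrac{x^2}{\zeta-y^2\int(\zeta-s)^{-1}d\nu(s)}}.
$$

Set $\zeta=i\sqrt c$ and use that both measures are even. With $q(c)$ as in Eq. (6), we obtain

$$
\int\frac{w^2\,d\bar P}{c+w^2}=\frac{x^2}{c+x^2+y^2q(c)},\qquad
\int\frac{w^4\,d\bar P}{c+w^2}=\frac{x^2\,[x^2+y^2q(c)]}{c+x^2+y^2q(c)}.\tag{A6}
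$$

The second formula follows from the first and Eq. (A5). Now insert $\tanh w/w=\sum_n2/(c_n+w^2)$ into Eq. (A4). All terms are nonnegative, so the sum and the integral commute, and Eq. (A6) gives Eq. (5).

*Strictness.* Clearly $q_n>0$, and $q_n<1$ unless $\nu=\delta_0$. Suppose that $\nu=\delta_0$. Then $\hat w_2e_2=0$, so $\hat we_2=ye_1$. This means $w^3=h^2w$ almost everywhere, and hence $K^3\Psi=h^2K\Psi$.

With Eq. (A3), it follows that $\sigma_3\Psi$ lies in the domain of $K$ and that $K\sigma_3\Psi=iy\sigma_1\Psi$. Equivalently, $L\sigma_3\Psi=[H_b,\sigma_3]\Psi$. Since $\Psi$ is separating, the driven dynamics $\alpha$ satisfies

$$
\alpha_\tau(\sigma_3)=\sigma_3+i\int_0^\tau\alpha_s([H_b,\sigma_3])\,ds .
$$

The generator of $\alpha$ is that of $\alpha^0$ plus $i[H_b,\cdot\,]$. Hence the generator of $\alpha^0$ annihilates $\sigma_3$, and the battery is not coupled. This completes the proof of Result 1.

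## Appendix B: The massless free field approaches the curve of Eq. (8)

In four dimensions, the massless field on the worldline has the response spectrum $\mathcal G(k)=k/[2\pi(1-e^{-\beta k})]$ [3]. We regularize the monopole as $B=\lambda\int d\tau\,\chi(\tau)\Phi(z(\tau))$, where $\chi$ has the Fourier transform $e^{-\ell|k|/2}$.

Measure imaginary time in units of $\beta$, and set $\eta=\ell/\beta$. Expanding the Bose factor in a geometric series gives, for $0\le s\le1$,

$$
\Gamma(s)\equiv\beta^2\lambda^2\int\frac{dk}{2\pi}\,\mathcal G(k)\,e^{-\ell|k|-\beta ks}
=\frac{\lambda^2}{4\pi^2}\sum_{j\in\mathbb Z}\frac1{(|s+j|+\eta)^2}.\tag{B1}
$$

We extend $\Gamma$ periodically.

Let $Z(x,y)=\|\Psi_{H_b}\|^2$, so that $(u,v)=(\partial_x,\partial_y)\ln Z$. The Dyson expansion in $y$ and Wick's theorem give the standard Ising representation of the spin-boson model [21]:

$$
Z=\frac12\sum_{N\ \mathrm{even}}y^N\sum_{\sigma(0)=\pm1}\int_{0<s_1<\dots<s_N<1}d^Ns\;\exp\Big(-x\int_0^1\sigma(s)\,ds-I[\sigma]\Big).\tag{B2}
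$$

Here $\sigma(s)=\pm1$ is the periodic path that changes sign at $s_1,\dots,s_N$, and

$$
I[\sigma]=\int_0^1\!\!\int_0^1\Gamma(s-s')\,\mathbf 1[\sigma(s)\ne\sigma(s')]\,ds\,ds'\ge0 .
$$

Fix a path. As $\eta\to0$, the only unbounded contribution to $I/\lambda^2$ comes from pairs $s,s'$ on opposite sides of the same jump. For small fixed $\delta>0$, each jump contributes

$$
\frac{2}{4\pi^2}\int_0^\delta\!\!\int_0^\delta\frac{ds\,ds'}{(s+s'+\eta)^2}=\frac{1}{2\pi^2}\ln\frac1\eta+O(1).
$$

Thus

$$
I[\sigma]=\frac{N\lambda^2}{2\pi^2}\ln\frac1\eta+O(\lambda^2),
$$

where the remainder depends on the path but is uniform as $\eta\to0$.

Given $0<q\le1$, let $\lambda\to0$ and $\eta\to0$ in such a way that $\lambda^2\ln(1/\eta)\to\pi^2\ln(1/q)$. Then $e^{-I}\to q^{N/2}$ for every path. Because $0\le e^{-I}\le1$, dominated convergence applies to Eq. (B2), locally uniformly in complex $x$ and $y$. The limit is the uncoupled series with $y$ replaced by $\sqrt q\,y$:

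$$
Z\to\cosh\sqrt{x^2+qy^2}.
$$

The functions are entire, so their derivatives converge as well, and $(u,v)$ tends to the point (8). The endpoint $q=0$ is obtained in the same way by letting $\eta\to0$ at fixed $\lambda\neq0$. The factor $\sqrt q$ is the usual renormalization of the tunneling amplitude by fast modes [17].

## References

[1] W. G. Unruh, Phys. Rev. D **14**, 870 (1976).

[2] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16**, 985 (1975); G. L. Sewell, Ann. Phys. (N.Y.) **141**, 201 (1982).

[3] S. Takagi, Prog. Theor. Phys. Suppl. **88**, 1 (1986).

[4] A. E. Allahverdyan, R. Balian, and Th. M. Nieuwenhuizen, Europhys. Lett. **67**, 565 (2004).

[5] G. Francica *et al.*, Phys. Rev. Lett. **125**, 180603 (2020).

[6] W.-W. Zhang, T.-X. Ren, Y.-Z. Wu, and X. Hao, arXiv:2509.07035.

[7] X. Liu, Z. Tian, and J. Jing, arXiv:2509.00875.

[8] X. Hao, arXiv:2606.25326.

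[9] T.-F. Gan, C.-T. Wu, Y.-Z. Wu, and X. Hao, arXiv:2606.31120.

[10] S. De Bièvre and M. Merkli, Class. Quantum Grav. **23**, 6525 (2006).

[11] J. D. Cresser and J. Anders, Phys. Rev. Lett. **127**, 250601 (2021).

[12] T. Roy, T. Ala-Nissila, and G. McCaul, arXiv:2612.46958.

[13] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999); H. Tasaki, arXiv:cond-mat/0009244.

[14] H. Mori, Prog. Theor. Phys. **34**, 399 (1965).

[15] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).

[16] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969); F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[17] R. Silbey and R. A. Harris, J. Chem. Phys. **80**, 2615 (1984); A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[18] H. Araki, Publ. Res. Inst. Math. Sci. **9**, 165 (1973).

[19] J. Dereziński, V. Jakšić, and C.-A. Pillet, Rev. Math. Phys. **15**, 447 (2003).

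[20] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[21] H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); M. Fannes, B. Nachtergaele, and A. Verbeure, Commun. Math. Phys. **114**, 537 (1988).
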